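\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\<{\langle}\def\>{\rangle}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}
\def\eps{\varepsilon}\def\dd{\mathbf d}
\def\W{\mathcal W}\def\G{\mathcal G}\def\EE{\mathcal E}\def\CC{\mathcal C}\def\KK{\mathcal K}
\def\tm{t_{\rm mix}}

\title{\bf Sharp Decay Estimates and Cutoff for Stochastic Evolution Equations with Weakly Dissipative Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a stochastic evolution equation with weakly dissipative drift and arbitrary additive Hilbert--Schmidt noise reaches equilibrium abruptly, at the time when the noiseless equation enters a fixed ball. The estimate is two-sided, holds for every initial datum and needs no compactness. For singular $p$-Laplace and fast diffusion equations with coercivity exponent $\alpha$, the $e^{-\ell}$-mixing time is the deterministic extinction time $T$, up to an error $O((\ell T)^{1-\alpha/2}+\ell)$. Both error terms are shown to be optimal. For large multiples of a non-negative datum the cutoff window is smaller, and it undergoes a transition at $\alpha=4/3$.
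\end{abstract}

\section{Introduction}

The variational theory of monotone SPDE (cf.\ \cite{KR,PR}) covers two equations whose deterministic versions die out in finite time: the singular $p$-Laplace equation and the fast diffusion equation. Additive noise replaces extinction by convergence to an invariant measure. Building on \cite{ERS}, Liu and T\"olle \cite{LT} proved a polynomial decay estimate for a class of drifts containing both examples, with possibly degenerate noise. Unique ergodicity was extended to further singular equations in \cite{GT14,GT16}, and better polynomial rates were found in \cite{SST}. For the $p$-Laplace equation, Barrera and T\"olle \cite{BT} recently obtained convergence faster than every power of $t$, and they ask whether the mixing times are of logarithmic order. Under a non-degeneracy condition on the noise, exponential convergence was proved by Wang \cite{W}.

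The purpose of this paper is to determine when mixing takes place, and not only the rate in the long run. We prove that the law of the solution stays at almost maximal distance from equilibrium until shortly before a time given by the deterministic equation, and is close to equilibrium shortly afterwards. This is a cutoff phenomenon. Cutoff was shown for linear SPDE with small noise in \cite{BHP}, and for reversible non-negatively curved diffusions in finite dimensions in \cite{Sa}. Here the drift is nonlinear, and neither reversibility nor ellipticity is available.

We now fix the setting. Let $V\subseteq H\subseteq V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a reflexive Banach space. We write $\|\cdot\|$ for the norm of $H$, and $\<\cdot,\cdot\>$ for both its inner product and the dualization. Let $c_0>0$ satisfy $\|\cdot\|_V\ge c_0\|\cdot\|$. Given a cylindrical Wiener process $W$ on a separable Hilbert space $U$ and a Hilbert--Schmidt operator $B:U\to H$, consider
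\begin{equation}\label{eq}
dX_t=A(X_t)\,dt+B\,dW_t,\qquad X_0=x\in H.
\end{equation}
We assume that $A:V\to V^*$ satisfies the following conditions for some $\alpha>1$, $\delta>0$ and $K,K'\ge0$.
\begin{enumerate}
\item[$(A1)$] \emph{Hemicontinuity:} $s\mapsto\<A(v_1+sv_2),v\>$ is continuous for all $v,v_1,v_2\in V$.
\item[$(A2)$] \emph{Weak dissipativity:} for every $M>0$ there is $\delta_M>0$ such that
$$\<A(v_1)-A(v_2),v_1-v_2\>\le-\delta_M\|v_1-v_2\|^2\quad\text{if }\|v_1\|_V,\|v_2\|_V\le M.$$
\item[$(A3)$] \emph{Coercivity:} $2\<A(v),v\>\le K-\delta\|v\|_V^\alpha$.
\item[$(A4)$] \emph{Boundedness:} $\|A(v)\|_{V^*}\le K'(1+\|v\|_V^{\alpha-1})$.
\end{enumerate}
The hypothesis of \cite{LT} gives $(A2)$ with $\delta_M=cM^{-\beta}$, $0<\beta\le\alpha$. We allow $\delta_M$ to decay arbitrarily fast.

By \cite{KR,PR}, equation \eqref{eq} has a unique solution $X_t(x)$. It is a Markov process, whose semigroup we denote by $P_t$. The distance $\|X_t(x)-X_t(y)\|$ is non-increasing in $t$. Let $u_t(x)$ be the solution for $B=0$. Fix $R_0\ge0$ with $\delta(c_0R_0)^\alpha\ge2K$, and with $R_0>0$ if $\alpha\ge2$. Put
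$$T(x):=\inf\{t\ge0:\|u_t(x)\|\le R_0\}.$$
If $K=0$ and $\alpha<2$ we take $R_0=0$, so that $T(x)$ is the \emph{extinction time}. Our error term is
$$\Gamma(T,\ell):=\omega(\ell T)+\ell,\qquad
\omega(r):=\begin{cases}r^{1-\alpha/2},&\alpha<2,\\ \log(1+r),&\alpha=2,\\0,&\alpha>2.\end{cases}$$

\begin{thm}\label{T1}
Assume $(A1)$--$(A4)$. There are $c,C>0$ such that the following holds for all $x,y\in H$, $T\ge T(x)\vee T(y)$ and $\ell\ge1$.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-\ell}$, for all $t\ge0$,
$$\|X_t(x)-X_t(y)\|\le\|x-y\|\exp\big(-c\,(t-T-C\Gamma(T,\ell))^+\big).$$
\item[(ii)] If $q\ge1$ and $t\ge T+C\Gamma(T,\ell)$, then $\E\|X_t(x)-X_t(y)\|^q\le e^{-\ell}\|x-y\|^q$.
\end{enumerate}
\end{thm}

Let $\W_q$ be the Wasserstein distance of order $q$, and let $\W_*$ be the transport distance with cost $1\wedge\|x-y\|$.

\begin{thm}\label{T2}
Assume $(A1)$--$(A4)$. Then $P_t$ has exactly one invariant probability measure $\mu$, and $\int(e^{c\|x\|^\alpha}+\|x\|_V^\alpha)\,\mu(dx)<\infty$ for some $c>0$. Put $\dd_t(x):=\W_*(P_t(x,\cdot),\mu)$. There are constants $C,C_q$ such that for all $x\in H$ and $\ell\ge1$, with $T=T(x)$:
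\begin{enumerate}
\item[(i)] if $t\ge T+C\Gamma(T,\ell)$, then
$$\dd_t(x)\le e^{-\ell},\qquad\W_q(P_t(x,\cdot),\mu)^q\le C_q(1+T)^{q/2}e^{-\ell}\quad(q\ge1);$$
\item[(ii)] if $0\le t\le T-C\Gamma(T,\ell)$, then $\dd_t(x)\ge1-e^{-\ell}$.
\end{enumerate}
\end{thm}

The function $\dd_t(x)$ is non-increasing in $t$. In terms of the mixing time $\tm(x,\eps):=\inf\{t:\dd_t(x)\le\eps\}$, Theorem \ref{T2} says that
\begin{equation}\label{mix}
|\tm(x,\eps)-T(x)|\le C\Gamma(T(x),\ell),\qquad x\in H,\quad e^{-\ell}\le\eps<1-e^{-\ell}.
\end{equation}
Since $\omega(T)=o(T)$, \emph{every} sequence of initial data with diverging mixing times exhibits cutoff.

\begin{rem}
\begin{enumerate}
\item[(1)] The estimate of \cite{LT} is of order $t^{-\alpha/\beta}$ for $q=2\alpha/\beta$ and grows with $\|x\|$ and $\|y\|$. Existence of $\mu$ is proved there when $V\subseteq H$ is compact. The above bounds are exponential in time and uniform on the possibly unbounded sets $\{T(x)\le T\}$.
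\item[(2)] The error in \eqref{mix} is optimal. For the fast diffusion equation on a cube with any $B\ne0$, Proposition \ref{P1} gives
$$\sup_{T(x)\le T}\tm(x,e^{-\ell})-T\asymp(\ell T)^{1-\alpha/2}+\ell\qquad\text{for all large }T,\ell.$$
The same holds for the $p$-Laplace equation, under a mild condition on $B$ if $d\ge2p$. Thus the logarithmic order asked about in \cite{BT} holds and cannot be improved.
\item[(3)] For multiples of a non-negative datum, Proposition \ref{P2} gives a smaller window, which is bounded if $\alpha>4/3$. It also gives Gaussian cutoff profiles for $\alpha\le4/3$.
\end{enumerate}
\end{rem}

Section 2 proves the two theorems. Section 3 treats the two examples and contains the sharpness results.

\section{Proof of the main results}

Put $\sigma:=1\vee\|B\|_{HS}$. The constants $c,C>0$ may change from line to line. The function $\omega$ is concave and subadditive, and $\omega(r)\le1+\sqrt r$. Hence $\Gamma(T,\ell)\le C(T+\ell)$, and $\Gamma(T,k\ell)\le k\Gamma(T,\ell)$ for $k\ge1$. In particular, constant factors in front of $e^{-\ell}$ can be removed by enlarging $C$. We will use that a continuous local martingale $N$ with $N_0=0$ satisfies
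\begin{equation}\label{mart}
\PP\big(\sup_t(N_t-\tfrac12\<N\>_t)>\ell\big)\le e^{-\ell}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\begin{lem}\label{L1}
There are $C,M$ such that for all $x\in H$ and $\ell\ge1$:
\begin{enumerate}
\item[(a)] $T(x)\le C(1+\omega(\|x\|^2))$, and $\|u_t(x)\|\le R_0$ for $t\ge T(x)$;
\item[(b)] for each $t$, with probability at least $1-e^{-\ell}$,
$$\sup_{s\le t}\|X_s(x)-u_s(x)\|^2\le8\sigma^2\ell t;$$
\item[(c)] with probability at least $1-e^{-\ell}$, for all $t$,
$$\int_0^t1_{\{\|X_s(x)\|_V>M\}}\,ds\le\frac t4+C\big(\omega(\|x\|^2)+\ell\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) By $(A3)$, $\frac d{dt}\|u_t\|^2\le-\frac\delta2c_0^\alpha\|u_t\|^\alpha$ whenever $\|u_t\|\ge R_0$. Integration gives both claims.

(b) For $Z=X(x)-u(x)$, It\^o's formula and monotonicity give
$$d\|Z_s\|^2\le\sigma^2ds+2\<Z_s,B\,dW_s\>.$$
Let $\gamma_s=(2\sigma^2(t+s))^{-1}$ and $dN_s=2\gamma_s\<Z_s,B\,dW_s\>$. Since $\gamma'=-2\sigma^2\gamma^2$, we obtain
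$$\gamma_s\|Z_s\|^2\le\tfrac12\log2+N_s-\tfrac12\<N\>_s,\qquad s\le t.$$
Now apply \eqref{mart}.

(c) For $M\ge1$ let $G(r)=\int_0^r(M^2+s)^{-\alpha/2}ds$. A similar Lyapunov function is used in \cite[Section 5]{W}. The function $G$ is concave, and $G\le C(1+\omega)$. If $\|v\|_V>M$, then $\delta G'(\|v\|^2)\|v\|_V^\alpha\ge c_1:=\delta(1+c_0^{-2})^{-\alpha/2}$. It\^o's formula for $G(\|X_t\|^2)$ therefore yields
$$c_1\int_0^t1_{\{\|X_s\|_V>M\}}\,ds\le G(\|x\|^2)+(K+\sigma^2)M^{-\alpha}t+N_t,$$
where $\<N\>_t\le4\sigma^2M^{2-2\alpha}t$. As $\alpha>1$, we can choose $M$ with $(K+\sigma^2)M^{-\alpha}+2\sigma^2M^{2-2\alpha}\le c_1/4$. Apply \eqref{mart} again.
\end{proof}

By (a) and (b), both $\|X_T(x)\|$ and $\|X_T(y)\|$ are at most $R_0+\sqrt{8\sigma^2\ell T}$, except on an event of probability $2e^{-\ell}$. Apply (c) to both solutions from time $T$ on. With probability at least $1-4e^{-\ell}$, for all $t\ge T$, the set of $s\in[T,t]$ with $\|X_s(x)\|_V\vee\|X_s(y)\|_V\le M$ has measure at least $(t-T)/2-C\Gamma(T,\ell)$. On this set $(A2)$ gives
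$$\frac d{ds}\|X_s(x)-X_s(y)\|^2\le-2\delta_M\|X_s(x)-X_s(y)\|^2,$$
and elsewhere the derivative is non-positive. This proves (i).

For $t\ge T+C\Gamma(T,\ell)+\ell/c$, the ratio $\|X_t(x)-X_t(y)\|/\|x-y\|$ is at most $e^{-\ell}$ with probability at least $1-e^{-\ell}$. It never exceeds $1$, so (ii) follows. \qed

\subsection{Proof of Theorem \ref{T2}}

Theorem \ref{T1}(ii) and Lemma \ref{L1}(a) give $\E\|X_t(y)-X_t(0)\|\le C\|y\|e^{C\|y\|-ct}$. By Lemma \ref{L1}(b), the laws $P_s(0,\cdot)$, $s\le1$, have uniform Gaussian tails. Integrating against them, we get
$$\W_1(P_{t+s}(0,\cdot),P_t(0,\cdot))\le Ce^{-ct},\qquad s\le1.$$
So $P_t(0,\cdot)$ converges in $\W_1$ to some $\mu$, and so does $P_t(y,\cdot)$ for every $y$. Since $P_t$ preserves bounded Lipschitz functions, $\mu$ is invariant. By the convergence it is the only invariant probability measure.

Let $f(r)=\exp(\kappa(1+r)^{\alpha/2})$. For small $\kappa>0$, the drift of $f(\|X_t\|^2)$ at $r=\|X_t\|^2$ is at most
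$$f'(r)\big[C-\delta c_0^\alpha r^{\alpha/2}+\kappa\alpha\sigma^2(1+r)^{\alpha/2}\big]\le C-cf(r).$$
Hence
\begin{equation}\label{mom}
\sup_t\E\exp(\kappa\|X_t(0)\|^\alpha)<\infty,
\end{equation}
and the exponential moment of $\mu$ is finite. It\^o's formula for the stationary solution then gives $\int\|x\|_V^\alpha\,d\mu\le(K+\sigma^2)/\delta$.

Now let $T=T(x)$, $\Gamma=\Gamma(T,\ell)$ and $r=C_1(\ell T+\ell^2)$ with $C_1$ large. Each of the quantities
$$\PP\big(\sup_{s\le T}\|X_s(x)-u_s(x)\|^2>r\big),\qquad\PP(\|X_T(x)\|^2>r),\qquad\mu(\|\cdot\|^2>r)$$
is at most $e^{-\ell}$. Moreover $\omega(r)+\log r\le C\Gamma$; for $\alpha>2$ this holds because $T$ is bounded.

$(i)$ Start two solutions with the same new noise from $\xi=X_T(x)$ and from an independent $\xi'$ with law $\mu$. If $\|\xi\|^2,\|\xi'\|^2\le r$, then $T(\xi)\vee T(\xi')\le C\Gamma$. By Theorem \ref{T1}(i), for $s\ge C\Gamma$,
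$$\|X_s(\xi)-X_s(\xi')\|\le e^{-\ell}(1\wedge\|\xi-\xi'\|)$$
with probability at least $1-3e^{-\ell}$. Thus $\dd_{T+s}(x)\le4e^{-\ell}$. On the exceptional event the distance is still at most $\|\xi-\xi'\|$, and $\E\|\xi-\xi'\|^{2q}\le C_q(1+T)^q$. The Cauchy--Schwarz inequality, with $2\ell$ in place of $\ell$, gives the bound on $\W_q$.

$(ii)$ For every probability measure $\nu$ and $M>0$,
\begin{equation}\label{far}
\W_*(\nu,\mu)\ge\nu(\|\cdot\|\ge M+1)-\mu(\|\cdot\|>M).
\end{equation}
If $t\le T$ and $\|u_t(x)\|\le2\sqrt r+1$, then $T-t=T(u_t(x))\le C\Gamma$ by Lemma \ref{L1}(a). So for $t<T-C\Gamma$ we have $\|X_t(x)\|\ge\sqrt r+1$ with probability at least $1-e^{-\ell}$. By \eqref{far}, $\dd_t(x)\ge1-2e^{-\ell}$. \qed

\begin{rem}\label{Rmix}
Suppose that $\nu_n=\pi_n\nu_n'+(1-\pi_n)\nu_n''$, where $\pi_n\to\pi$, the mass of $\nu'_n$ leaves every ball, and $(1-\pi_n)\W_*(\nu''_n,\mu)\to0$. Then $\W_*(\nu_n,\mu)\to\pi$, by \eqref{far} and convexity. We will identify cutoff profiles in this way.
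\end{rem}

\section{Applications}

Let $\Lambda\subset\R^d$ be a bounded connected Lipschitz domain. Let $1\vee\frac{2d}{d+2}<\alpha<2$, which is the range of \cite{LT}, and put $\Phi(a)=|a|^{\alpha-2}a$. With zero Dirichlet conditions we consider
\begin{align*}
dX_t&=\operatorname{div}\Phi(\nabla X_t)\,dt+B\,dW_t,&V&=W_0^{1,\alpha}(\Lambda),&H&=L^2(\Lambda),\tag{P}\\
dX_t&=\Delta\Phi(X_t)\,dt+B\,dW_t,&V&=L^\alpha(\Lambda),&H&=H^{-1}(\Lambda).\tag{F}
\end{align*}
These are the $p$-Laplace equation with $p=\alpha$ and the fast diffusion equation with exponent $r=\alpha-1$. In (F) the inner product is $\<x,y\>=\int x\,\G y$, where $\G=(-\Delta)^{-1}$. Put $L=\nabla$ in (P) and $L=\mathrm{id}$ in (F). Then $\|v\|_V=\|Lv\|_{L^\alpha}$ and $\<A(v),w\>=-\int\Phi(Lv)\cdot Lw$. The embedding $V\subseteq H$ is compact, and $(A1)$, $(A3)$, $(A4)$ hold with $K=0$.

We first collect some inequalities. Let $j(a,z)=z\cdot\Phi'(a)z$ for $a\ne0$, and set $j(0,0)=0$ and $j(0,z)=\infty$ for $z\ne0$. Then $j$ is lower semicontinuous, convex in $z$, and at least $(\alpha-1)|a|^{\alpha-2}|z|^2$. Also
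\begin{equation}\label{j}
j(a,z+ha)=j(a,z)+(\alpha-1)\big(2h\,\Phi(a)\cdot z+h^2|a|^\alpha\big),\qquad h\in\R.
\end{equation}
H\"older's inequality gives $\EE_v(w):=\int j(Lv,Lw)\ge(\alpha-1)\|v\|_V^{\alpha-2}\|w\|_V^2$. Hence, as in \cite{LT},
\begin{equation}\label{D}
D(v,w):=\<A(v)-A(v+w),w\>=\int_0^1\EE_{v+sw}(w)\,ds\ge\frac{(\alpha-1)\|w\|_V^2}{(\|v\|_V+\|w\|_V)^{2-\alpha}},
\end{equation}
which implies $(A2)$. The right side is increasing in $\|w\|_V$.

The increment $\Theta=\Phi(a+z)-\Phi(a)$ satisfies the standard bounds
\begin{equation}\label{pt}
\Theta\cdot z\ge c(|a|+|a+z|)^{\alpha-2}|z|^2,\qquad|\Theta|\le C(|a|+|a+z|)^{\alpha-2}|z|.
\end{equation}
So $-\Theta\cdot(z-z')$ is negative unless $|z|\le C|z'|$. It follows that
\begin{equation}\label{freeze}
\<A(v+w)-A(v),w-f\>\le C\int\min\{|Lv|^{\alpha-2}|Lf|^2,|Lf|^\alpha\},\qquad v,w,f\in V.
\end{equation}
Finally,
\begin{equation}\label{euler}
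|(\alpha-1)\Phi(a)\cdot z-\Theta\cdot a|\le\Theta\cdot z.
\end{equation}
Indeed, the left side equals $|\Theta\cdot z-\alpha b|$, where $b=\frac1\alpha(|a+z|^\alpha-|a|^\alpha)-\Phi(a)\cdot z$ lies in $[0,\Theta\cdot z]$ by convexity.

By homogeneity, $R^{-1}X_{R^{2-\alpha}t}(Rx)$ solves the equation with noise operator $R^{-\alpha/2}B$ and a rescaled Wiener process. Homogeneity, the proof of Lemma \ref{L1}(a) and contractivity of $u_t$ give
\begin{equation}\label{T}
T(Rx)=R^{2-\alpha}T(x),\qquad|T(x)-T(y)|\le C\|x-y\|^{2-\alpha}.
\end{equation}
By monotonicity, solutions with the same datum and noise operators $B,B'$ satisfy
\begin{equation}\label{BB}
\E\|X_t-X_t'\|^2\le t\|B-B'\|_{HS}^2.
\end{equation}

We write $\le$ for the usual order of distributions. In (F) we write $x\preceq y$ if $\G x\le\G y$; this is implied by $x\le y$. In (P), $\preceq$ means $\le$.

\begin{lem}\label{Lcomp}
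The maps $X_t$ preserve $\le$ and $\preceq$ almost surely. In {\rm(P)} they also preserve the relation $y\le x+\gamma$ for constants $\gamma\ge0$.
\end{lem}

\begin{proof}
In (P), test the equation for the difference with $(X_t(y)-X_t(x)-\gamma)^+$.

In (F), let $v_i-h\Delta\Phi(v_i)=x_i$ with $h>0$. If $x_1\le x_2$, testing with $(\Phi(v_1)-\Phi(v_2))^+$ gives $v_1\le v_2$. If $x_1\preceq x_2$, then $z=\G(v_1-v_2)$ satisfies $z+h(\Phi(v_1)-\Phi(v_2))\le0$. So $v_1<v_2$ on $\{z>0\}$, and $\int|\nabla z^+|^2=\int(v_1-v_2)z^+\le0$. Thus the resolvents, and hence $u_t$, preserve both orders.

By \eqref{BB} we may assume that $B$ has finite-dimensional range in $V$. Replace $\beta=BW$ by piecewise constant approximations $\beta^n$. The corresponding solutions $X^n$ are compositions of translations and of the deterministic flow. They converge to $X$, because \eqref{freeze} gives $\frac d{dt}\|X-X^n-(\beta-\beta^n)\|^2\le C\|\beta-\beta^n\|_V^\alpha$.
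\end{proof}

A \emph{positive eigenfunction} is a $\phi\in V$ with $\phi\ge0$, $\|\phi\|=1$ and $A(\phi)=-Q\phi$, where necessarily $Q=\|\phi\|_V^\alpha$. By the weak Harnack inequality, $\phi$ is locally bounded away from zero. Along a deterministic solution we use the notation
$$\rho=\|u_t\|,\qquad\theta=u_t/\rho,\qquad Q=\|\theta\|_V^\alpha,\qquad\lambda=Q\rho^{\alpha-2},\qquad\nu=\|\dot\theta\|/\lambda.$$
The next lemma is essentially known (cf.\ \cite{BH,BB}).

\begin{lem}\label{Ldet}
Let $0\le x\ne0$. For a.e.\ $t\in(0,T(x))$,
$$\dot\rho=-\lambda\rho,\qquad\|A(\theta)+Q\theta\|=Q\nu,\qquad\dot Q=-\alpha\lambda\nu^2Q.$$
As $t\uparrow T(x)$, we have $Q\downarrow Q_*>0$, $\int_t^{T(x)}\lambda\nu^2\to0$ and $T(x)-t\sim\rho^{2-\alpha}/((2-\alpha)Q_*)$. Every sequence $t_n\uparrow T(x)$ has a subsequence along which $\theta$ converges in $V$ to a positive eigenfunction.
\end{lem}

\begin{proof}
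The path $u$ is the gradient flow in $H$ of the convex functional $\frac1\alpha\|\cdot\|_V^\alpha$. So $A(u_t)\in H$ is its right derivative for $t>0$, and $\frac d{dt}\|u\|_V^\alpha=-\alpha\|\dot u\|^2$ a.e.\ \cite{Br}. The identities follow by differentiation, and they imply the three limits.

In the time variable $s=-\log\rho$ we have $\|d\theta/ds\|=\nu\in L^2(ds)$. So there are $t'_n\ge t_n$ with $\nu_{t_n'}\to0$ and $\|\theta_{t_n'}-\theta_{t_n}\|\to0$. Along a subsequence, both $\theta_{t_n}$ and $\theta_{t_n'}$ converge to some $\phi\ge0$, strongly in $H$ and weakly in $V$. Maximal monotonicity gives $A(\phi)=-Q_*\phi$. Hence $\|\phi\|_V^\alpha=Q_*$, and the convergence is strong in $V$ by uniform convexity.
\end{proof}

\subsection{Optimality of the estimates}

Put
$$\bar\dd(T,s):=\sup_{T(x)\le T}\dd_{T+s}(x),\qquad m(T,s):=\min\{s,\ s^{2/(2-\alpha)}/T\}.$$
Theorem \ref{T2} gives $\bar\dd(T,s)\le Ce^{-c\,m(T,s)}$. For the converse we use the following condition.
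\begin{enumerate}
\item[$(N)$] The closure of the range of $B$ contains some $b\ne0$. In (P) we require in addition that $b\in L^q(\Lambda)$ for some $q>d/p$.
\end{enumerate}
In (F), and in (P) with $d<2p$, this only says that $B\ne0$.

\begin{prp}\label{P1}
For both equations the following holds when $T$ is large.
\begin{enumerate}
\item[(i)] Let $\Lambda=(0,1)^d$ and $B\ne0$. Then
$$\bar\dd(T,s)\ge c\exp(-Cs^{2/(2-\alpha)}/T),\qquad0\le s\le cT.$$
Moreover, there are data $x^T$ with $T(x^T)=T$ such that
$$\lim_{T\to\infty}\dd_{T+aT^{1-\alpha/2}}(x^T)=\PP(T(BW_1)>a)\in(0,1)$$
at every continuity point $a>0$ of the right side.
\item[(ii)] Let $\Lambda$ be arbitrary and assume $(N)$. If $x$ is a multiple of a fixed positive eigenfunction and $T(x)=T$, then
$$\dd_{T+s}(x)\ge\exp\big(-C(s+T^{1-\alpha/2})\big),\qquad s\ge0.$$
\end{enumerate}
Consequently, on the cube and under $(N)$,
$$c\,e^{-C\,m(T,s)}\le\bar\dd(T,s)\le Ce^{-c\,m(T,s)}\qquad\text{for all }s\ge0.$$
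\end{prp}

The last assertion follows from (i) if $s\le T^{(2-\alpha)/\alpha}$, and from (ii) otherwise.

\begin{proof}[Proof of (i)]
We construct oscillating data along which the noise is not damped at all before time $T$.

Let $\phi$ be a positive eigenfunction. Then $L\phi\ne0$ a.e. This is clear in (F). In (P) we have $\operatorname{div}\Phi(\nabla\phi)=-Q\phi\in L^2$, which implies $\Phi(\nabla\phi)\in W^{1,2}_{\rm loc}$ by \cite[Theorem 2.1]{CM} (trivially so if $d=1$). The divergence of this field vanishes a.e.\ on its zero set, so that set is null.

Extend $\phi$ to $\R^d$ by odd reflections and put $\phi_n=\phi(n\,\cdot)$. Then $A(\phi_n)=-Q_n\phi_n$, with $Q_n=n^pQ$ in (P) and $Q_n=n^2Q$ in (F). Hence
$$u^n_t=\big((2-\alpha)Q_n(T-t)^+\big)^{1/(2-\alpha)}\phi_n$$
is a solution with extinction time $T$, and $|Lu^n|\to\infty$ in measure on $(0,T)\times\Lambda$. If $B$ has finite-dimensional range in $V$, then \eqref{freeze} and dominated convergence give
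$$\E\|X_T(u_0^n)-BW_T\|^2\le C\,\E\int_0^T\!\!\int\min\{|Lu_t^n|^{\alpha-2}|LBW_t|^2,|LBW_t|^\alpha\}\,dt\to0.$$
By \eqref{BB}, the left side tends to zero for every $B$. Let $\gamma_T$ be the law of $BW_T$. We conclude that
\begin{equation}\label{lim}
\dd_{T+s}(u_0^n)\to\W_*(\gamma_TP_s,\mu)\qquad\text{uniformly in }s\ge0.
\end{equation}

Let $x^T=u^n_0$, with $n$ so large that the error in \eqref{lim} is at most $1/T$. Take $s=aT^{1-\alpha/2}$ and $g\in H$. If $T(g)<a$, then $\dd_s(\sqrt Tg)\to0$ by Theorem \ref{T2}. If $T(g)>a$, then $\|X_s(\sqrt Tg)\|\to\infty$ in probability, because $u_s(\sqrt Tg)=\sqrt Tu_a(g)$ and $s=o(T)$. Remark \ref{Rmix} gives the profile. It lies in $(0,1)$ by \eqref{T}, since the support of $BW_1$ is a non-trivial subspace.

For the lower bound fix $b=Bh\ne0$, and put $k=s^{1/(2-\alpha)}$ and $M=C_1(k+\sqrt T)$. By the Cameron--Martin formula and the symmetry of the ball,
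$$\gamma_T\big(\|\cdot-Mb\|\le2\sigma\sqrt T\big)\ge\tfrac34e^{-M^2\|h\|_U^2/(2T)}\ge ce^{-Ck^2/T}.$$
If $C_1$ is large, \eqref{T} shows that every $y$ in this ball has $T(y)\ge2s$, and therefore $\|u_s(y)\|\ge ck$. For large $s$ we have $\sqrt s\ll k$, so $\|X_s(y)\|\ge ck/2$ with probability at least $1/2$. By \eqref{lim}, \eqref{far} and the tail bound for $\mu$,
$$\bar\dd(T,s)\ge ce^{-Ck^2/T}-Ce^{-ck^\alpha}.$$
Since $k^2/T=k^\alpha s/T$, the last term is negligible for $C\le s\le cT$. Smaller $s$ are covered by monotonicity.
\end{proof}

\begin{proof}[Proof of (ii)]
The diffusivity is unbounded, so two ordered solutions could conceivably approach each other faster than exponentially. We show that, with a fixed probability, a fixed fraction of their separation survives each time step.

\emph{Step 1: a forced equation.} Let $b$ be as in $(N)$, and let $\bar y\in V\setminus\{0\}$ solve $A(\bar y)+b=0$. For $\eps\in(0,1]$ choose $h\in U$ with $\|Bh-b\|\le\eps$. Below we define a bounded set $\CC\subset H$ of non-negative functions. Let $Y,Y'$ solve
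$$dY=(A(Y)+Bh)\,dt+\eps B\,dW$$
with data $y$ and $y+\gamma w_0$, where $\|y-\bar y\|\le\eta\le1$, $0<\gamma\le\eta$ and $w_0\in\CC$. Put $w=(Y'-Y)/\gamma\ge0$ and $M_t=\|Y_t\|_V+\|Y'_t\|_V$. For $\tau\le1$, It\^o's formula and the Burkholder and Gronwall inequalities give
\begin{equation}\label{en}
\E\sup_{t\le\tau}\|Y_t-\bar y\|^2+\E\int_0^\tau D(\bar y,Y_t-\bar y)\,dt\le C(\eta^2+\eps^2\tau),
\end{equation}
and likewise for $Y'$. We claim that there are $\eta,\tau,\kappa\in(0,1]$ such that, for all small $\eps$ and all $y,\gamma,w_0$ as above,
\begin{equation}\label{claim}
\PP(w_\tau\succeq\kappa w'\text{ for some }w'\in\CC)\ge3/4.
\end{equation}

\emph{Step 2: proof of \eqref{claim} for {\rm(F)}.} For $f,f'\in C_c^\infty(\Lambda)$ there is a constant $C$ such that
\begin{equation}\label{harn}
v\ge0,\quad|\<v,f\>|\ge C\quad\Longrightarrow\quad v\succeq f'.
\end{equation}
To see this we may assume $f'\ge0$. The function $\G v$ is non-negative and superharmonic. For large $C$ the weak Harnack inequality gives $\G v\ge\G f'$ on the support of $f'$, and the maximum principle extends this to $\Lambda$.

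Choose $0\le\chi\in C_c^\infty(\Lambda)$ with $\|\chi\|=1$ and $m_0:=|\<\chi,\bar y\>|>0$. Let $\CC=\{\chi\}$ and $\tau=\eta^2$. Subtracting the It\^o formulas for $\|Y'\|^2$ and $\|Y\|^2$, we get
$$d\<w,Y+Y'\>=-\tfrac2\gamma\big(\|Y'\|_V^\alpha-\|Y\|_V^\alpha\big)dt+2\<w,Bh\,dt+\eps B\,dW\>.$$
The first term is at most $CM^{\alpha-1}\|w\|_V\,dt$ in modulus. By \eqref{D} and \eqref{en},
$$\|w_t\|\le1,\qquad\int_0^\tau M^{\alpha-2}\|w\|_V^2\,dt\le C,\qquad\E\int_0^\tau M^\alpha dt\le C\eta^2.$$
The Cauchy--Schwarz inequality and \eqref{en} now give $\E|\<w_\tau-\chi,\bar y\>|\le C\eta$. For small $\eta$ we thus have $|\<w_\tau,\bar y\>|\ge m_0/2$ with probability at least $3/4$. Fix $f\in C_c^\infty(\Lambda)$ with $\|f-\bar y\|\le\frac{m_0}4\wedge\frac\eta2$. On this event $|\<w_\tau,f\>|\ge m_0/4$, and \eqref{harn} yields \eqref{claim}.

\emph{Step 3: proof of \eqref{claim} for {\rm(P)}.} We adapt Moser's logarithmic estimate \cite{Mo}, with cut-off functions that depend on $Y$ itself. Since $b\in L^q$ with $q>d/p$, the function $\bar y$ is continuous on $\bar\Lambda$ and vanishes on $\partial\Lambda$ \cite[Chapter 4]{LU}. Replacing $b$ by $-b$ if necessary, we may assume $2c_1:=\max\bar y>0$. Cover the closure of $\{\bar y>c_1\}$ by finitely many balls $O_i\Subset\{\bar y>0\}$ that meet $\{\bar y>c_1\}$. Choose $g_0,g_1\in C_b^2(\R)$ vanishing at $0$, such that $\{g_0\ne0\}=(c_1,\infty)$ and $g_1(\bar y)=1$ on all $O_i$. Put
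$$I(v)=\int g_0(\bar y)^2v,\qquad m_0=\min_iI(1_{O_i})>0,\qquad\CC=\{0\le v\le1:I(v)\ge m_0/2\}.$$
By Lemma \ref{Lcomp}, $0\le w_t\le1$.

Let $g\in\{g_0,g_1\}$ and $G=g^2$. Let $\psi:[0,1]\to[0,1]$ be smooth with $k\psi'^2\le-\psi''$ for some $k\ge1$. We apply It\^o's formula to $\int G(Y)(1-\psi(w))$. This is justified by mollifying in space and cutting off near $\partial\Lambda$; the cut-off is removed by Hardy's inequality, as $G(0)=G'(0)=0$. With $J=(\Phi(\nabla Y')-\Phi(\nabla Y))/\gamma$, the terms coming from $A$ are
$$-\int G''(Y)(1-\psi)|\nabla Y|^p+\int G'(Y)\psi'\big(\Phi(\nabla Y)\cdot\nabla w+J\cdot\nabla Y\big)+\int G(Y)\psi''J\cdot\nabla w.$$
Put $a=(|\nabla Y|+|\nabla Y'|)^{p-2}$ and $\mathcal D=\int G(Y)\,a\,|\nabla\psi(w)|^2$. By \eqref{pt}, the three terms are at most $CM^p$, $CM^{p/2}\mathcal D^{1/2}$ and $-ck\mathcal D$ respectively. The forcing and the It\^o correction are bounded. Therefore
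\begin{equation}\label{moser}
d\int G(Y)(1-\psi(w))\le\big(C(1+M^p)-ck\mathcal D\big)dt+\eps\,dN,\qquad d\<N\>\le C\,dt,
\end{equation}
with constants independent of $\psi$ and $\gamma$. We use the two functions
$$\psi_1(v)=\frac{\log(1+v/(3\kappa))}{\log(1+1/(3\kappa))},\qquad\psi_2(v)=1-e^{-v/\kappa},$$
for which $k=\log(1+1/(3\kappa))$ and $k=1$ respectively.

Fix a small $\tau$ and let $\kappa,\eta,\eps\to0$. Write $o(1)$ for quantities tending to zero in probability, uniformly in $y,\gamma,w_0$. By \eqref{en} and \eqref{D}, $Y$ and $Y'$ tend to $\bar y$ in $C([0,\tau];H)\cap L^p(0,\tau;V)$. If $\tau$ is small enough, \eqref{moser} with $g=g_0$ gives
\begin{equation}\label{pers}
I(\psi_n(w_t))\ge I(\psi_n(w_s))-m_0/8-o(1),\qquad0\le s\le t\le\tau,\quad n=1,2.
\end{equation}
With $g=g_1$ and $\psi=\psi_1$ it gives $\int_0^\tau\mathcal D\,dt=o(1)$. So there is a random time $s\le\tau$ at which $\mathcal D+\|Y-\bar y\|_V+\|Y'-\bar y\|_V=o(1)$. At this time $\int a^{-1}$ is bounded and $g_1(Y)-1=o(1)$ in $W^{1,1}(O_i)$. Hence $\nabla(g_1(Y)\psi_1(w))=o(1)$ in $L^1(O_i)$. By Poincar\'e's inequality, $\psi_1(w_s)$ is $o(1)$-close in $L^1(O_i)$ to a constant, for each $i$.

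Since $\psi_1(v)\ge v$, \eqref{pers} gives $I(\psi_1(w_s))\ge3m_0/8-o(1)$. So one of these constants is bounded away from zero. But $\psi_1(3\kappa)\to0$, hence $w_s\ge3\kappa$ on the corresponding ball outside a set of measure $o(1)$. Thus $I(\psi_2(w_s))\ge\frac9{10}m_0-o(1)$. By \eqref{pers} again, $w':=\psi_2(w_\tau)$ belongs to $\CC$ with probability tending to $1$. As $\kappa w'\le w_\tau$, this proves \eqref{claim}. For later use, fix $0\le\chi\in C_c^\infty(\Lambda)$ with $\|\chi\|=1$ that is positive on $\{\bar y\ge c_1\}$.

\emph{Step 4: iteration.} By \eqref{D}, the flow of $\dot y=A(y)+b$ maps the ball of radius $\eta$ around $\bar y$ into the ball of radius $e^{-c\tau}\eta$ in time $\tau$. The mean square distance of $Y_\tau$ from this flow is $O(\eps^2)$. So for small $\eps$, with probability at least $1/2$, the event in \eqref{claim} occurs and $\|Y_\tau-\bar y\|\le\eta$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the same event has probability at least $\pi_0=\frac14\exp(-\tau\|h\|_U^2/\eps^2)$ without the forcing $Bh$.

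Take $\eps=R^{-\alpha/2}$ for a large fixed $R$ and scale back. Put $\tau_1=R^{2-\alpha}\tau$, $\mathcal U=\{\|y-R\bar y\|\le R\eta\}$ and $F(y)=\frac1\pi\arctan\<y,\chi\>$. By Lemma \ref{Lcomp}, $P_tF$ is increasing for $\preceq$. For $0<\gamma\le1$ let
$$a_n(\gamma)=\inf\{P_{n\tau_1}F(y+\gamma v)-P_{n\tau_1}F(y):y\in\mathcal U,\ v\in\CC\}.$$
Then $a_0(\gamma)\ge c\gamma$, and $a_{n+1}(\gamma)\ge\pi_0a_n(\kappa\gamma)$ by the Markov property. Hence $a_n(1)\ge c(\pi_0\kappa)^n$.

\emph{Step 5: entering $\mathcal U$.} We may assume $x\ge0$. Let $t_0=T-kT^{1-\alpha/2}$ with $k$ large and fixed, so that $u_{t_0}(x)=\rho\phi$ with $\rho=ck^{1/(2-\alpha)}\sqrt T$. Put $X^\pm=X_{t_0}(\pm x)$ and $X^0=X_{t_0}(0)$. Then $X^-\le X^0\le X^+$. By \eqref{BB} and \eqref{mom}, with probability at least $1/2$,
$$\|X^\pm\mp\rho\phi\|\le C_1\sqrt T,\qquad\|X^0\|\le C_1.$$
Here $C_1$ does not depend on $R$ or $k$, and we take $R\ge2C_1/\eta$. On this event there are $y\in\mathcal U$ and $v\in\CC$ with
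$$X^-\preceq y\preceq y+v\preceq X^+.$$
In (F), take $y=X^0+Rf$ and $v=\chi$. The inequalities follow from \eqref{harn}, because $\pm\<X^\pm-X^0,\chi\>$ is large. In (P), take $y=(X^-\vee R\bar y)\wedge X^+$ and $v=1\wedge(X^+-y)$. Then $|y-R\bar y|\le|X^0-R\bar y|$. Moreover $y=R\bar y$ and $v=1$ outside a set whose measure tends to zero as $k\to\infty$.

Since $|F(y)-F(y')|\le1\wedge\|y-y'\|$ and $\dd_t(-x)=\dd_t(x)$, we obtain at $t=t_0+n\tau_1$
$$2\dd_t(x)\ge P_tF(x)-P_tF(-x)\ge\tfrac12a_n(1)\ge ce^{-Cn}.$$
Monotonicity in $t$ completes the proof.
\end{proof}

\subsection{Non-negative initial data}

For $Rx$ with $x$ fixed, \eqref{mix} gives a window of order $R^{(2-\alpha)^2/2}$. If $x\ge0$, the relevant scale is the smaller quantity
$$\Sigma(R):=\Big(1+\int_1^{R\vee1}s^{3-3\alpha}ds\Big)^{1/2}\asymp\begin{cases}R^{2-3\alpha/2},&\alpha<4/3,\\\sqrt{\log R},&\alpha=4/3,\\1,&\alpha>4/3,\end{cases}\qquad R\ge2.$$
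By scaling, the limit $R\to\infty$ is equivalent to the small noise limit with fixed datum.

\begin{prp}\label{P2}
Consider {\rm(P)} or {\rm(F)} on any $\Lambda$, and let $0\le x\in H$, $x\ne0$.
\begin{enumerate}
\item[(i)] For every $B$ and every $\eps\in(0,1)$,
$$\tm(Rx,\eps)=R^{2-\alpha}T(x)+O(\Sigma(R)),\qquad R\to\infty.$$
\item[(ii)] Let $\alpha\le4/3$, and let $B^*\phi\ne0$ for all positive eigenfunctions $\phi$. In {\rm(P)} with $\alpha<4/3$, assume also that $x$ is a positive eigenfunction. Then there are $s_R\asymp\Sigma(R)$ such that
$$\lim_{R\to\infty}\dd_{T(Rx)+as_R}(Rx)=\frac1{\sqrt{2\pi}}\int_a^\infty e^{-z^2/2}dz,\qquad a\in\R.$$
If $x=\phi$ is a positive eigenfunction, one can take $s_R=Q^{-3/2}\|B^*\phi\|_U\Sigma(R)$.
\end{enumerate}
\end{prp}

The proof needs a form of $(A2)$ with the exact constant near a positive eigenfunction. It combines Picone's identity with the idea of Temple's eigenvalue bound. Put $\lambda(v)=\|v\|_V^\alpha/\|v\|^2$ and $\operatorname{res}(v)=\|A(v)+\lambda(v)v\|_{V^*}$. We write $z^\perp=z-\<z,\theta\>\theta$.

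\begin{lem}\label{Lgap}
For each positive eigenfunction $\phi$ there are $c,C>0$ and $\eta\in(0,\frac12]$ such that
$$D(\theta,z)\ge\big[(\alpha-1)\lambda(\theta)-C\operatorname{res}(\theta)^2-C\|z\|^{\alpha-1}\big]\|z\|^2+c\|z^\perp\|^2$$
for all $\theta,z\in V$ with $\|\theta\|=1$, $\|\theta-\phi\|_V\le\eta$ and $\|z\|\le\eta$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{gap}
\EE_\phi(w)>(\alpha-1)Q\|w\|^2,\qquad w\in V\setminus\R\phi.
\end{equation}
We may assume $\EE_\phi(w)<\infty$. In (P), test the eigenvalue equation with $w_n^2/(\phi+1/n)$, where $w_n$ is $w$ truncated at $\pm n$. By \eqref{j} and Fatou's lemma,
$$\EE_\phi(w)-(\alpha-1)Q\|w\|^2\ge\int j\Big(\nabla\phi,\nabla w-\frac w\phi\nabla\phi\Big).$$
If the right side vanishes, then $\arctan(w/\phi)\in W^{1,p}_{\rm loc}$ has zero gradient, so $w\in\R\phi$. In (F), $v=\phi^r$ solves $-\Delta v=Q\phi^{1-r}v$. The same test, applied to this equation and $z=\G w\notin\R v$, gives $Q\int\phi^{1-r}z^2<\int|\nabla z|^2=\|w\|^2$. Now \eqref{gap} follows from
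$$\|w\|^4=\Big(\int wz\Big)^2\le r^{-1}\EE_\phi(w)\int\phi^{1-r}z^2.$$

Next, there is $c>0$ such that for all $v$ in a $V$-neighbourhood of $\phi$,
\begin{equation}\label{gap2}
\EE_v(w)\ge(\alpha-1)\lambda(v)\|w\|^2+c\|w\|_V^2\qquad\text{if }\<w,v\>=0.
\end{equation}
Otherwise there are $v_n\to\phi$ and $w_n\perp v_n$ with $\|w_n\|_V=1$ that violate this for $c=1/n$. A subsequence of $w_n$ converges weakly in $V$ and strongly in $H$ to some $w\perp\phi$. We have $w\ne0$, because $\EE_{v_n}(w_n)$ is bounded away from zero. By Ioffe's theorem \cite{Io}, the integral of a non-negative lower semicontinuous integrand that is convex in its second argument is strong--weak lower semicontinuous. So $\EE_\phi(w)\le(\alpha-1)Q\|w\|^2$, contradicting \eqref{gap}.

For general $z=hv+w$ with $w\perp v$ we have $|\<A(v),w\>|\le\operatorname{res}(v)\|w\|_V$. So \eqref{j}, \eqref{gap2} and Young's inequality give
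\begin{equation}\label{gap3}
\EE_v(z)\ge\big[(\alpha-1)\lambda(v)-C\operatorname{res}(v)^2\big]\|z\|^2+c\|w\|^2.
\end{equation}

Choose $M$ large and then $\eta\ll1/M$. If $\|z\|_V>M\|z\|$, then \eqref{D} gives $D(\theta,z)\ge cM^2\|z\|^2$, which suffices. Otherwise apply \eqref{gap3} to $v=\theta+sz$, $0\le s\le1$. The operator $A$ is $(\alpha-1)$-H\"older continuous from $V$ to $V^*$, so
$$|\lambda(v)-\lambda(\theta)|\le C\|z\|,\quad\operatorname{res}(v)\le\operatorname{res}(\theta)+C\|z\|^{\alpha-1},\quad\|w\|^2\ge\|z^\perp\|^2-C\|z\|^3.$$
Integration over $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Lemma \ref{Ldet}, the limit points of $\theta$ along $u_t(x)$ form a $V$-compact set of positive eigenfunctions. So there is $t_*<T(x)$ such that Lemma \ref{Lgap} applies to $\theta_t$ with fixed constants for all $t\ge t_*$. Under the hypothesis of (ii) we can also arrange that $\|B^*\theta_t\|_U\ge c$ for $t\ge t_*$. If $x$ is an eigenfunction we take $t_*=0$. Put
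$$\KK=\{Ru_t(x):R>0,\ t_*\le t<T(x)\}.$$
Uniformly along solutions starting from $y\in\KK$, we have $Q\asymp1$, $\int\lambda\nu^2dt\le C$ and $T(y)-t\asymp\rho_t^{2-\alpha}$.

\emph{Step 1: stability.} Let $y\in\KK$ and $z\in H$. With $\rho,\theta,\lambda,\nu$ taken along $u_t(y)$, put
$$Z_t=X_t(y+z)-u_t(y),\qquad Y_t=\rho_t^{1-\alpha}Z_t.$$
For $S\ge\|Y_0\|\vee\Sigma(\|y\|)$ and $k\ge1$ define
$$t^k=\inf\{t\ge0:\eta\rho_t^{2-\alpha}\le kS\},\qquad\tau=t^k\wedge\inf\{t:\|Y_t\|\ge kS\}.$$
Before $\tau$ we have $\rho>k$ and $\|Z\|/\rho\le kS\rho^{\alpha-2}\le\eta$. Apply Lemma \ref{Lgap} to $D(u,Z)=\rho^\alpha D(\theta,Z/\rho)$. Its leading term cancels the derivative of the weight $\rho^{2-2\alpha}$, and we get
$$d\|Y\|^2\le\big(g\|Y\|^2-c\lambda\|Y^\perp\|^2+\sigma^2\rho^{2-2\alpha}\big)dt+dN.$$
Here $N$ is a martingale and $g=C\lambda(\nu^2+(kS\rho^{\alpha-2})^{\alpha-1})$ is deterministic. Since $\lambda\,dt=-d\rho/\rho$, we have $\int_0^{t^k}g\,dt\le C$ and $\int_0^{t^k}\rho^{2-2\alpha}dt\le C\Sigma(\|y\|)^2$. Therefore
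\begin{equation}\label{stab}
\E\|Y_\tau\|^2+\E\int_0^\tau\lambda\|Y^\perp\|^2dt\le CS^2.
\end{equation}

So with probability at least $1-C/k^2$ we have $\|Y\|<kS$ on $[0,t^k]$. On this event $\|X_t\|\ge\rho_t/2>k/2$ for $t<t^k$, and $T(X_{t^k})\le CkS$ by \eqref{T}. Also $0\le T(y)-t^k\le CkS$. Applying Theorem \ref{T2} from time $t^k$ with $\ell=k$, we obtain
\begin{equation}\label{win}
\begin{aligned}
\PP(\|X_t(y+z)\|\le k/2)&\le C/k^2&&\text{for }0\le t<T(y)-CkS,\\
\dd_t(y+z)&\le C/k^2&&\text{for }t\ge T(y)+CkS.
\end{aligned}
\end{equation}

From now on $\rho,\theta,Z,Y$ refer to $X(Rx)$ and $u(Rx)$, and $\Sigma=\Sigma(R)$. For fixed $t'\in[t_*,T(x))$ and $t_0=R^{2-\alpha}t'$, \eqref{BB} gives
\begin{equation}\label{init}
\E\|Y_{t_0}\|^2\le C_{t'}R^{4-3\alpha}\le C_{t'}\Sigma^2.
\end{equation}
Apply \eqref{win} from time $R^{2-\alpha}t_*$, with $S=k\Sigma$ and $k$ large. Together with \eqref{far} this proves (i).

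\emph{Step 2: the noise acts as a time shift.} Let $\alpha\le4/3$, so that $\Sigma\to\infty$. Let $I_R$ be the time interval on which $\log\Sigma\le\rho\,\Sigma^{-1/(2-\alpha)}\le\log^2\Sigma$. Then $\int_{I_R}\lambda\,dt\to\infty$, and uniformly on $I_R$,
$$\rho/R\to0,\qquad\rho^{2-\alpha}/\Sigma\to\infty,\qquad\Sigma(\rho)/\Sigma\to0.$$
By \eqref{stab} and \eqref{init}, on $[R^{2-\alpha}t_*,\sup I_R]$ both $\sup\|Y\|^2$ and $\int\lambda\|Y^\perp\|^2dt$ are $O_\PP(\Sigma^2)$. Averaging $\E[1\wedge\|Y_t^\perp\|^2/\Sigma^2]$ over $I_R$ with weight $\lambda$, we find a deterministic $t_1\in I_R$ with $Y^\perp_{t_1}=o_\PP(\Sigma)$.

Put $\Xi=\<Y,\theta\>=\rho^{-\alpha}\<u,Z\>$. At time $t_1$ we have $X=y+Z^\perp$, where $y=(1+\rho^{\alpha-2}\Xi)u$ belongs to $\KK$ with probability tending to $1$. By \eqref{T} and Lemma \ref{Ldet},
$$t_1+T(y)=T(Rx)+\Xi_{t_1}/Q_*+o_\PP(\Sigma).$$
Apply \eqref{win} from time $t_1$, with a suitable deterministic $S=o(\Sigma)$ and with $k\to\infty$ so slowly that $kS=o(\Sigma)$. By Remark \ref{Rmix}, it remains to find $s_R\asymp\Sigma$ such that $\Xi_{t_1}/(Q_*s_R)$ is asymptotically standard normal.

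By \eqref{euler}, $d\<u,Z\>=(\alpha\<A(u),Z\>+e_t)\,dt+\<u,B\,dW\>$ with $|e_t|\le D(u,Z)$. Since $A(u)=-\lambda u+\rho\dot\theta$ and $\dot\theta\perp\theta$,
$$d\Xi=\big(\alpha\<\dot\theta,Y^\perp\>+\rho^{-\alpha}e_t\big)dt+\rho^{1-\alpha}\<\theta,B\,dW\>.$$
Use It\^o's formula for $\rho^{-\alpha}\|Z\|^2$, stopped as in Step 1 with $k$ fixed and $S=k\Sigma$. It bounds the expectation of $\int\rho^{-\alpha}D(u,Z)\,dt$, taken up to $\tau\wedge t_1$, by $C(k^2S^2\rho_{t_1}^{\alpha-2}+1)=o(\Sigma)$. Hence, with $t_0=R^{2-\alpha}t'$,
\begin{equation}\label{shift}
\begin{split}
&\Big|\Xi_{t_1}-\Xi_{t_0}-\int_{t_0}^{t_1}\rho^{1-\alpha}\<\theta,B\,dW\>\Big|\\
&\qquad\le\epsilon(t')\Big(\int_{t_0}^{t_1}\lambda\|Y^\perp\|^2dt\Big)^{1/2}+o_\PP(\Sigma).
\end{split}
\end{equation}
Here $\epsilon(t')=\alpha(\int_{t_0}^{T(Rx)}\lambda\nu^2dt)^{1/2}$ does not depend on $R$ and tends to $0$ as $t'\uparrow T(x)$. The stochastic integral is Gaussian, with variance
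$$\int_{\rho_{t_1}}^{\rho_{t_0}}Q^{-1}\|B^*\theta\|_U^2\,\rho^{3-3\alpha}d\rho.$$

If $x$ is an eigenfunction, take $t'=0$. Then $\epsilon(t')=0$ and $\Xi_{t_0}=0$, which gives the claim with the stated $s_R$. If $\alpha=4/3$, then $\Xi_{t_0}=O_\PP(1)$ by \eqref{init}, and changing $t'$ changes the stochastic integral by $O_\PP(1)$. Its variance is of order $\log R$, so the claim follows on letting $t'\uparrow T(x)$.

\emph{Step 3: equation {\rm(F)} with $\alpha<4/3$.} We show that $\Xi_{t_0}/R^{2-3\alpha/2}$ is asymptotically Gaussian. By scaling, this variable equals $\eps^{-1}\<\zeta_{t'},Z^\eps_{t'}\>$. Here $\eps=R^{-\alpha/2}$, $u=u(x)$, $\zeta_{t'}=\|u_{t'}\|^{-\alpha}u_{t'}$, and $u+Z^\eps$ is the solution with noise operator $\eps B$.

We extend $\zeta$ backwards as a solution of the adjoint linearized equation:
\begin{equation}\label{adj}
\zeta_t=g_tu_t,\qquad\<\dot\zeta_t,w\>=r\int g_tu_t^rw\quad(w\in V),\qquad0\le g_t\le C(t'/t)^C.
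\end{equation}
Comparison and homogeneity give the B\'enilan--Crandall bounds \cite{BC}
$$u_{t+h}\le(1+h/t)^{1/(1-r)}u_t,\qquad\Delta u_t^r\le\frac{u_t}{(1-r)t}.$$
Given $0\le\zeta_{t+h}\le Mu_{t+h}$, solve $r^{-1}u_t^{1-r}v-h\Delta v=\zeta_{t+h}$ in $H^1_0(\Lambda)$ and put $\zeta_t=r^{-1}u_t^{1-r}v$. For small $h/t$ the above bounds show that $M(1+Ch/t)ru_t^r$ is a supersolution. So $v=rg_tu_t^r$ and $\zeta_t=g_tu_t$, with $0\le g_t\le M(1+Ch/t)$. The path $u$ is continuous in $V$ for $t>0$, so a weak-$*$ limit of $g$ as $h\to0$ satisfies \eqref{adj}. Note that $\|\zeta_t\|\le\|\zeta_{t'}\|$, because $\<\dot\zeta,\zeta\>\ge0$.

By \eqref{adj} and \eqref{euler}, the drift of $\<\zeta,Z^\eps\>$ is bounded in modulus by $\|g_t\|_\infty D(u,Z^\eps)$. Moreover $\E\|Z_t^\eps\|^2+2\E\int_0^tD(u,Z^\eps)\le\eps^2\sigma^2t$. Thus for every $s\in(0,t')$,
$$\E\Big|\eps^{-1}\<\zeta_{t'},Z^\eps_{t'}\>-\int_0^{t'}\<\zeta,B\,dW\>\Big|\le C\sqrt s+C_s\eps.$$
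So $\Xi_{t_0}/R^{2-3\alpha/2}$ converges in law to a centred Gaussian with variance $\int_0^{t'}\|B^*\zeta_t\|_U^2dt$.

By \eqref{shift}, $(\Xi_{t_1}-\Xi_{t_0})/\Sigma\to0$ in probability when first $R\to\infty$ and then $t'\uparrow T(x)$. Hence these variances converge to some $v(x)$, and $\Xi_{t_1}/R^{2-3\alpha/2}$ converges in law to $N(0,v(x))$.

It remains to check that $v(x)>0$. Let $x'=u_{t''}(x)$ with $t''$ close to $T(x)$. Restricting $\zeta$ to $[t'',t']$ shows that $v(x)\ge v(x')$. Apply \eqref{shift} to $Rx'\in\KK$ from time $0$, and put $S=\Sigma(R\|x'\|)$. The stochastic integral has standard deviation at least $cS$. By \eqref{stab}, the error is at most $(C\epsilon(t'')+o(1))S$ with probability at least $1/2$. These constants do not depend on $t''$. So $v(x')>0$ once $\epsilon(t'')$ is small, and we can take $s_R=\sqrt{v(x)}\,R^{2-3\alpha/2}/Q_*$.
\end{proof}

\begin{rem}
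Theorem \ref{T2} locates the cutoff for all data, while Propositions \ref{P1} and \ref{P2} show that its window and profile depend on the data. We have not removed three restrictions from the sharpness statements. These are the cube in Proposition \ref{P1}(i), the integrability requirement in $(N)$ for (P) with $d\ge2p$, and the restriction to eigenfunctions in Proposition \ref{P2}(ii) for (P) with $p<4/3$.
\end{rem}

\end{document}
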